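\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Timing Games: A short proof via random lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ players pays to act at finitely many times, and a prize goes to the first action after an unobserved random moment. Mazorra, Schlegel and Mamageishvili proved that this game has exactly one symmetric equilibrium, that its payoff is zero, and that a player's first action determines all her later ones. We give a short, self-contained proof of their theorem for all $n\ge2$ and all costs $c\in(0,1)$. It uses Markov's inequality, one family of randomized deviations and a linear renewal equation. It also identifies the equilibrium: it is the image of a randomly shifted copy of the integers under an explicit renewal function.
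\end{abstract}
\noindent\textbf{Keywords:} Timing games; Probabilistic backrunning; Renewal equation.

\section{Introduction}
An arbitrageur on a blockchain may know that a profitable trade is about to become available without being able to see when. She can then submit several transactions blindly, paying for each, in the hope that one of them is the first to follow the opportunity. Mazorra, Schlegel and Mamageishvili~\cite{MSM} model this ``probabilistic backrunning'' as a game in which $n$ players choose finite subsets of $[0,1]$ at a cost of $c$ per point. Their main theorem says that the symmetric equilibrium is unique, leaves the players no profit, and is generated by iterating an increasing map from a random starting point.

The difficulty is that a mixed strategy can be any finite point process. The proof in~\cite{MSM} first establishes enough regularity to write down first-order conditions. It then combines a Bellman equation, increasing differences and Palm distributions to obtain the payoff and the structure. Uniqueness comes from a sequence of nonlinear ODE systems, one for each successive action.

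We avoid these steps by changing the clock. Given a symmetric equilibrium, measure time by the expected number of actions that one player has taken so far. By Markov's inequality, an opponent stays idle during $b$ units of this clock with probability at least $1-b$. A player who acts once every $a<1$ units, with a uniformly random phase, therefore earns at least $1/a$ times the equilibrium payoff, up to an error of order $(1-a)^n$. Letting $a\to1$ shows that the payoff is zero. This forces equality in Markov's inequality, which happens only if the players act exactly once per unit. Finally, the break-even condition is a \emph{linear} equation for the inverse of the clock, and iteration solves it.

The resulting strategy is easy to state. Let $H$ be the renewal function whose steps are distributed as the minimum of $n-1$ independent uniform variables on $[0,1]$. Each player draws one uniform $U\in[0,1)$ and acts at those of the times
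\[
cH(U),\quad cH(U+1),\quad cH(U+2),\quad\dots
\]
that are smaller than $1$.

\paragraph{Motivating example}
With two players the steps are uniform, so $H(s)=e^s$ on $[0,1]$ and $H(s)=e^s-(s-1)e^{s-1}$ on $[1,2]$. The first two times in the list are $X=ce^U$ and $(e-U)X$. If $c\ge1/e$, only the first can come before the deadline, and $\Pr[X\le x]=\log(x/c)$ on $[c,1]$. This recovers the introductory example of~\cite{MSM}.

\medskip
Section~\ref{section:model} defines the game, the clock and the function $H$. Section~\ref{section:analysis} proves the theorem. Section~\ref{section:spam} reads off the exact amount of spam.

\subsection{Related Work}
The model and Theorem~\ref{theorem:main} are due to~\cite{MSM}, whose proof is the only earlier one we know. We assume none of their results, but we reuse four of their elementary ideas: the reduction to a uniform arrival time, acting slightly earlier to win ties, bounding the value of a set of actions by the values of its single points, and computing total revenue as the probability that someone wins. The lattice deviation and the solution by a renewal function do not appear there.

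Lotker, Patt-Shamir and Tuttle~\cite{LPT} prove uniqueness of the symmetric equilibrium in the time-reversed game in which every player acts exactly once. Later work on spam~\cite{WSHBZ,WO} studies protocol design in free-entry models, where zero profit is part of the equilibrium concept. Here the number of players is fixed, and zero profit has to be proved.

Randomly shifted lattices are a classical device. Placing one on the scale of cumulative inclusion probabilities is Madow's systematic sampling~\cite{Madow}. Periodic play with a random phase is central to the FlipIt game of van Dijk, Juels, Oprea and Rivest~\cite{DJOR}. Lin~\cite{Lin} shows that such play is optimal for unobserved patrols, because a count with a given mean is best concentrated on the neighbouring integers. Our use of Markov's inequality follows the same principle. The additional step here is to take the clock from the unknown equilibrium itself and then perturb the spacing. The facts about renewal functions are standard~\cite[Chapter~XI]{Feller}, and we prove those that the theorem needs.

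\section{Model}\label{section:model}
Fix $n\ge2$ and $c\in(0,1)$. The timing game of~\cite{MSM} has three ingredients.
\begin{enumerate}
\item \textbf{The Environment.} A prize of value $1$ becomes available at a random time $T\in[0,1]$, whose distribution function $G$ is absolutely continuous and strictly increasing.
\item \textbf{Players and Strategies.} Without observing $T$, each of the $n$ players picks a finite set of action times in $[0,1]$. A mixed strategy is the law of a random finite set. The players randomize independently.
\item \textbf{Payoffs.} Every action costs $c$. The players who own the earliest action in $[T,1]$ are the winners, and they share the prize equally. If there is no such action, nobody wins.
\end{enumerate}
Applying $G$ to all times preserves their order, hence all payoffs, and makes $T$ uniform. As in~\cite{MSM}, we state and prove everything for uniform $T$.

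\paragraph{Equilibrium.}
Let $\sigma$ be a mixed strategy, $N\sim\sigma$ and $m:=\E|N|$. Write $u(M)$ for the expected payoff of a finite set $M$ against $n-1$ opponents who play $\sigma$, and let $\pi:=\E u(N)$. We call $\sigma$ a \emph{symmetric equilibrium} if $u(M)\le\pi$ for all $M$. In that case $0=u(\emptyset)\le\pi\le1-cm$, so we only need to consider strategies with $m<\infty$.

\subsection{Notation \& Preliminaries}
Throughout, $y_+:=\max\{y,0\}$, the variable $U$ is uniform on $[0,1)$, and $B$ is a variable with
\[
\Pr[B>b]=p(b):=(1-b)_+^{\,n-1},\qquad b\ge0.
\]
Both $U$ and $B$ are independent of everything else.

\paragraph{Winning probabilities.}
Let $v(t,x):=\Pr[N\cap[t,x)=\emptyset]$. Let $W(M)$ be the probability that a player who uses $M$ is among the winners. This happens exactly when some $x\in M$ satisfies $x\ge T$ and no opponent acts in $[T,x)$. Hence
\begin{equation}\label{eq:W}
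W(\{x\})=\int_0^x v(t,x)^{n-1}\,dt,
\qquad
u(M)\le W(M)-c|M|\le\sum_{x\in M}\bigl(W(\{x\})-c\bigr).
\end{equation}

\paragraph{The clock.}
For $t\in[0,1]$ and $s\in\mathbb R$, define
\[
L(t):=\E|N\cap[0,t)|,\qquad \tau:=L(T),\qquad Q(s):=\Pr[\tau\le s].
\]
The clock $L$ is nondecreasing and left-continuous, with $L(0)=0$ and $L\le m$. It may have jumps and flat pieces. We have $Q(s)=0$ for $s<0$ and $Q(m)=1$. For $s\ge0$, the set $\{t:L(t)\le s\}$ is a closed interval that starts at $0$ and has length $Q(s)$. So $Q$ converts clock readings back into times:
\begin{equation}\label{eq:inverse}
L(t)\le s\iff t\le Q(s),\qquad s\ge0.
\end{equation}
We also define, for $s\ge0$,
\begin{equation}\label{eq:gamma}
\gamma(s):=\int_0^{Q(s)}p\bigl(s-L(t)\bigr)\,dt=\Pr[\tau\le s<\tau+B]=Q(s)-\E Q(s-B).
\end{equation}
This will be our lower bound on the value of one action at clock reading $s$.

\paragraph{The renewal function.}
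Let $S_k$ be the sum of $k$ independent copies of $B$, with $S_0=0$, and set
\[
H(s):=\sum_{k\ge0}\Pr[S_k\le s],\qquad s\in\mathbb R.
\]

\begin{lemma}\label{lemma:renewal}
The function $H$ is a continuous increasing bijection from $[0,\infty)$ onto $[1,\infty)$. Moreover, $\gamma=c$ on $[0,m]$ if and only if $Q=cH$ on $[0,m]$.
\end{lemma}
\begin{proof}
The density of $B$ is at most $n-1$, so $\Pr[S_k\le s]\le((n-1)s)^k/k!$ for $s\ge0$, and the series converges locally uniformly. For $k\ge1$, its $k$-th term is continuous and increases strictly from $0$ to $1$ on $[0,k]$. This proves the first claim.

By~\eqref{eq:gamma}, the condition $\gamma=c$ on $[0,m]$ says that
\[
Q(s)=c\,1\{s\ge0\}+\E Q(s-B)\qquad\text{for all }s\le m.
\]
Conditioning on the first step shows that $cH$ solves this equation. Conversely, iterating the equation gives $Q(s)=c\sum_{k<K}\Pr[S_k\le s]+\E Q(s-S_K)$. The last term lies between $0$ and $\Pr[S_K\le s]$, which tends to $0$ as $K\to\infty$.
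\end{proof}

\section{Equilibrium Analysis}\label{section:analysis}
Let $m^*:=H^{-1}(1/c)$, and let $\sigma^*$ be the law of the random set
\[
\bigl\{\,cH(s):\ s\in(U+\Z)\cap[0,m^*)\,\bigr\}.
\]
We prove the main theorem of~\cite{MSM}, with the equilibrium now named explicitly.

\begin{theorem}[Main theorem]\label{theorem:main}
Let $n\ge2$ and $c\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Existence and uniqueness.} There is exactly one symmetric equilibrium, namely $\sigma^*$.
\item \textbf{Zero payoff.} In this equilibrium every player's expected payoff is $0$.
\item \textbf{Structure.} There are i.i.d.\ variables $X_1,\dots,X_n$ in $[c,1]\cup\{+\infty\}$ and a map $\psi$ from this set to itself, strictly increasing on $\psi^{-1}([c,1])$, such that player $i$'s equilibrium strategy is the law of $\{X_i,\psi(X_i),\psi(\psi(X_i)),\dots\}\cap[0,1]$.
\end{enumerate}
\end{theorem}

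Section~\ref{sec:zero} shows that any symmetric equilibrium has zero payoff, Section~\ref{sec:structure} that it equals $\sigma^*$, and Section~\ref{sec:unique} that $\sigma^*$ is indeed an equilibrium. We start with two short lemmas. The first applies Markov's inequality, in the form $\Pr[K=0]\ge(1-\E K)_+$ for a random count $K$.

\begin{lemma}\label{lemma:markov}
Every strategy $\sigma$ with $m<\infty$ satisfies
\begin{align}
v(t,Q(s))&\ge\bigl(1-s+L(t)\bigr)_+ &&\text{whenever }L(t)\le s,\label{eq:void}\\
W(\{Q(s)\})&\ge\gamma(s) &&\text{for }s\ge0,\label{eq:single}\\
\pi+cm&\le\E\int_0^{m-\tau}p(b)\,db=\int_0^m\gamma(s)\,ds.\label{eq:revenue}
\end{align}
\end{lemma}
\begin{proof}
The expected number of points of $N$ in $[t,Q(s))$ is $L(Q(s))-L(t)$, which is at most $s-L(t)$ by~\eqref{eq:inverse}. This gives~\eqref{eq:void}. Raising it to the power $n-1$ and integrating over $t\le Q(s)$ gives~\eqref{eq:single}.

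By symmetry, a player's revenue $\pi+cm$ is $1/n$ times the probability that someone acts in $[T,1]$. Since $\E|N\cap[t,1]|=m-L(t)$,
\[
\pi+cm=\int_0^1\frac{1-\Pr[N\cap[t,1]=\emptyset]^n}{n}\,dt
\le\E\,\frac{1-(1-m+\tau)_+^n}{n}
=\E\int_0^{m-\tau}p(b)\,db.
\]
The equality in~\eqref{eq:revenue} follows by substituting $s=\tau+b$ and exchanging the integrals.
\end{proof}

The second lemma says that a deviating player may count ties as wins.

\begin{lemma}\label{lemma:ties}
In a symmetric equilibrium, $W(M)-c|M|\le\pi$ for every finite $M\subseteq[0,1]$.
\end{lemma}
\begin{proof}
For $\delta>0$, let $M_\delta:=(M-\delta)\cap[0,1]$. Whenever $M$ would be among the winners, $M_\delta$ wins alone, unless $T\in(x-\delta,x]$ for some $x\in M$. Thus $\pi\ge u(M_\delta)\ge W(M)-\delta|M|-c|M|$. Let $\delta\to0$.
\end{proof}

\subsection{Zero Payoffs}\label{sec:zero}
If the payoff were positive, a lattice with spacing slightly below $1$ would scale it up.

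\begin{proof}[Proof of Theorem~\ref{theorem:main}(ii)]
Let $\sigma$ be any symmetric equilibrium. For $a\in(0,1)$, consider the random deviation
\[
M:=\bigl\{\,Q(s):\ s\in a(U+\Z)\cap[0,m)\,\bigr\},
\]
which has $\E|M|\le m/a$. Given $T$, the first point of $a(U+\Z)$ at or after $\tau$ is $\tau+D$, where $D$ is uniform on $[0,a)$. If $D<m-\tau$, then $Q(\tau+D)$ belongs to $M$, and it is at least $T$ by~\eqref{eq:inverse}. By~\eqref{eq:void}, given $T$ and $D$, no opponent acts in $[T,Q(\tau+D))$ with probability at least $p(D)$. Using~\eqref{eq:revenue} and $\int_a^\infty p(b)\,db=(1-a)^n/n$, we obtain
\[
a\,\E W(M)\ \ge\ \E\int_0^{\min\{a,\,m-\tau\}}p(b)\,db\ \ge\ \pi+cm-\frac{(1-a)^n}{n}.
\]
On the other hand, Lemma~\ref{lemma:ties} gives $a\,\E W(M)\le a\pi+cm$. Therefore
\[
0\le\pi\le\frac{(1-a)^{n-1}}{n}.
\]
Since $n\ge2$, letting $a\to1$ yields $\pi=0$.
\end{proof}

\subsection{Structure}\label{sec:structure}
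Zero payoff leaves no slack in Lemma~\ref{lemma:markov}. This determines first the clock and then the whole point process.

\begin{lemma}\label{lemma:clock}
In a symmetric equilibrium, $\gamma(s)=W(\{Q(s)\})=c$ for all $s\in[0,m]$. Consequently, $Q=cH$ on $[0,m]$ and $m=m^*$.
\end{lemma}
\begin{proof}
Since $\pi=0$, Lemmas~\ref{lemma:markov} and~\ref{lemma:ties} give
\[
\gamma(s)\le W(\{Q(s)\})\le c\quad\text{for all }s\ge0,
\qquad\text{and}\qquad
\int_0^m\gamma(s)\,ds\ge cm.
\]
So $\gamma=c$ almost everywhere on $[0,m]$. Here $m>0$, since otherwise $\gamma(0)=1>c$. By~\eqref{eq:gamma}, $\gamma$ is the distribution function of $\tau$ minus that of $\tau+B$, and the latter is continuous because $B$ has a density. Hence $\gamma$ is right-continuous and can only jump upwards. The first property gives $\gamma=c$ on $[0,m)$. The second gives $\gamma(m)\ge c$, so $\gamma(m)=c$ too. Lemma~\ref{lemma:renewal} now yields $Q=cH$ on $[0,m]$, and in particular $cH(m)=Q(m)=1$.
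\end{proof}

\begin{proposition}\label{prop:lattice}
Every symmetric equilibrium equals $\sigma^*$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:clock}, $Q=cH$ is an increasing bijection from $[0,m]$ onto $[c,1]$, and by~\eqref{eq:inverse} its inverse is $L$. In particular $L(c)=0$ and $L(1)=m$, so $N\subseteq[c,1)$ almost surely. Thus $N=cH(Z)$ for the set of clock readings $Z:=L(N)\subseteq[0,m)$.

Lemma~\ref{lemma:clock} also says that~\eqref{eq:single} is an equality for every $s\in[0,m]$. So~\eqref{eq:void} is an equality for almost every $t\in(0,Q(s)]$, and then for every such $t$, because both sides are left-continuous in $t$. Taking $t=Q(r)$, we find that for all $0\le r<s\le m$,
\begin{equation}\label{eq:counts}
\Pr\bigl[Z\cap[r,s)\ne\emptyset\bigr]=\min\{1,s-r\},
\qquad\text{while}\qquad
\E|Z\cap[r,s)|=s-r.
\end{equation}
If $s-r\le1$, these two numbers agree, so $[r,s)$ almost surely contains at most one point of $Z$. If $s-r\ge1$, it almost surely contains at least one. With probability one, these statements hold for all rational $r,s$ at once. Then distinct points of $Z$ are at least $1$ apart, and $Z$ meets every subinterval of $[0,m)$ of length greater than $1$. Since $Z$ is finite, this means that
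\[
Z=\{\xi,\xi+1,\xi+2,\dots\}\cap[0,m),\qquad\text{where }\xi:=\min(Z\cup\{m\}).
\]
By~\eqref{eq:counts} with $r=0$, the variable $\xi$ has the law of $\min\{U,m\}$. So $Z$ has the law of $(U+\Z)\cap[0,m)$. As $m=m^*$, the set $N$ has law $\sigma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(iii)]
Let $h(s):=cH(s)$ for $0\le s<m^*$ and $h(s):=+\infty$ for $s\ge m^*$. With independent copies $U_1,\dots,U_n$ of $U$, set
\[
X_i:=h(U_i),\qquad \psi(x):=h\bigl(H^{-1}(x/c)+1\bigr)\ \text{ for }x\in[c,1],\qquad\psi(+\infty):=+\infty.
\]
The map $\psi$ is strictly increasing where it is finite, because $H$ is strictly increasing. Its $k$-th iterate sends $X_i$ to $h(U_i+k)$, so the finite points of the orbit of $X_i$ form a set with law $\sigma^*$.
\end{proof}

\subsection{Existence and Uniqueness}\label{sec:unique}
\begin{proof}[Proof of Theorem~\ref{theorem:main}(i)]
By Proposition~\ref{prop:lattice}, it only remains to check that $\sigma=\sigma^*$ is an equilibrium. This strategy has $m=m^*$, $L=0$ on $[0,c]$, and $L(cH(s))=s$ for $s\in[0,m]$. Hence $Q=cH$ on $[0,m]$, and $\gamma=c$ there by Lemma~\ref{lemma:renewal}.

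The set $U+\Z$ misses an interval of length $b$ with probability exactly $(1-b)_+$. So~\eqref{eq:void} is an equality for $s\le m$, and likewise $\Pr[N\cap[t,1]=\emptyset]=(1-m+L(t))_+$. By the proof of Lemma~\ref{lemma:markov}, equality therefore holds in~\eqref{eq:revenue}, and in~\eqref{eq:single} for $s\le m$. The former gives $\pi=0$, and the latter gives $W(\{x\})=c$ for all $x\in[c,1]$. For $x<c$ we have $W(\{x\})\le x<c$. By~\eqref{eq:W}, every finite set $M$ has $u(M)\le0=\pi$.
\end{proof}

\section{Cost of Spam}\label{section:spam}
Spam is measured in~\cite{MSM} by the expected total number of actions, which is shown there to lie between $1/c-1$ and $1/c$. The explicit equilibrium gives its exact value.

\begin{proposition}
Equilibrium spam equals $nH^{-1}(1/c)$. For fixed $n$ and $c\to0$, this is
\[
\frac1c-\frac{n}{n+1}+o(1).
\]
\end{proposition}
\begin{proof}
Each player takes $m^*=H^{-1}(1/c)$ actions on average. For positive non-arithmetic steps $B$ of finite variance, the renewal function satisfies $H(s)-s/\E B\to\E[B^2]/(2(\E B)^2)$ as $s\to\infty$ \cite[Section~XI.3]{Feller}. Here $\E B=1/n$ and $\E[B^2]=2/(n(n+1))$. Since $m^*\to\infty$ as $c\to0$, we get $1/c=H(m^*)=nm^*+n/(n+1)+o(1)$.
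\end{proof}

In particular, for each $n$ and all sufficiently small $c$, there is less spam with $n+1$ players than with $n$. This agrees with the numerical findings of~\cite{MSM}.

\section{Conclusions}
On the clock defined by its own expected number of actions, the symmetric equilibrium of the timing game is periodic play with a uniform phase. One lattice deviation shows that the payoff is zero. The equality case of Markov's inequality then gives the periodicity, and a renewal equation gives the clock. The absence of atoms and the support $[c,1]$ follow from the final formula and are not needed beforehand. The argument uses symmetry through the common clock and the equal split of revenue in~\eqref{eq:revenue}, so it does not address the question of asymmetric equilibria raised in~\cite{MSM}.

\end{document}
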